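\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title[Interpolation and graphs with disjoint cycles]{Riesz interpolation and Williams' conjecture for graphs with disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that shift equivalent essential graphs with disjoint cycles are strongly shift equivalent. Such a graph yields a triangular presentation of its talented monoid, and Riesz interpolation shows that any two triangular presentations are joined by moves that preserve the edge shift. It follows that the ordered graded Grothendieck group classifies the corresponding Leavitt path algebras up to graded Morita equivalence. For three cycles of pairwise coprime lengths this is a theorem of Ara, Do and Nam. Our proof needs no condition on the number of cycles or on their lengths.
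\end{abstract}
\maketitle

\section{Introduction}

Every shift of finite type is conjugate to the edge shift $X_E$ of an \emph{essential graph} $E$, meaning a finite directed graph without sinks or sources. Williams \cite{W} showed that $X_E$ and $X_F$ are conjugate exactly when the adjacency matrices of $E$ and $F$ are strongly shift equivalent. He conjectured that the more accessible relation of shift equivalence already suffices. Kim and Roush refuted this, first for reducible and then for irreducible matrices \cite{KR1,KR2}, so the question has become for which graphs the conjecture is true.

There is a parallel question for Leavitt path algebras. Hazrat's Graded Morita Equivalence Conjecture \cite{H1,H2} predicts that they are classified up to graded Morita equivalence by the ordered group $K_0^{\gr}$, which for essential graphs records precisely the shift equivalence class. A recent preprint of Bilich and Dor-On \cite{BD} identifies graded Morita equivalence with strong shift equivalence, so that the two conjectures hold for the same essential graphs.

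We consider graphs with disjoint cycles. These are the graphs whose Leavitt path algebras have finite Gelfand--Kirillov dimension \cite{AAJZ}. Cordeiro, Gillaspy, Gon\c{c}alves and Hazrat \cite{CGGH} settled the case of two cycles, and Do, Hazrat and Nam \cite{DHN} that of Gelfand--Kirillov dimension three. Ara, Do and Nam \cite[Theorem 5.5 and Corollary 5.6]{ADN} proved both conjectures for three cycles of pairwise coprime lengths. They split the graphs into a normal form, count the paths created by each splitting, derive an arithmetic criterion for strong shift equivalence, and verify the criterion by a computation in the talented monoid.

For any number of disjoint cycles, a preprint of Va\v{s} \cite{V} treats the \emph{pointed} classification problem. It uses canonical forms and induction along a composition series to realize unit-preserving isomorphisms of $K_0^{\gr}$ by diagonal-preserving graph operations, and it points out the connection with Williams' problem. Together with an adjustment of the order unit, that work may give another route to the general statement below. Our contribution is the short proof, which uses no result of \cite{ADN,BD,CGGH,DHN,V}.

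We prove both conjectures for all essential graphs with disjoint cycles (Theorem \ref{main}). Keeping one vertex on each cycle gives a presentation of the talented monoid of the form
\[
p_i=t^{x_i}p_i+(\text{terms in }p_1,\dots,p_{i-1}),\qquad 1\le i\le n.
\]
Shift equivalent graphs give two such presentations of one monoid, and we make them agree one generator at a time. A generator $p=p_i$ can be exchanged, without changing the edge shift, for any element between $t^{x}p$ and $p$, where $x=x_i$. The matching generator of the other presentation lies, after a shift, between $t^{Nx}p$ and $p$ for some $N$. The key observation is that Riesz interpolation cuts this long step into $N$ short ones (Lemma \ref{long}). No paths have to be counted, and the arithmetic criterion of \cite{ADN} is bypassed rather than reproved.

The other ingredients have precedents. Presentations of shifts by polynomial matrices are standard, and Lemmas \ref{rewrite} and \ref{short} are versions of the positive row and column operations of Boyle and Wagoner \cite{BW}. Interpolation is a basic property of dimension groups \cite{EHS}. Working in the talented monoid, and recognizing cycles as atoms of its quotients, follows \cite{CGGH,DHN,ADN}. Realizing a given isomorphism cycle by cycle is also the plan of \cite{V}.

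Section \ref{sec2} fixes notation and states the published results that we quote. Section \ref{sec3} attaches a dynamical system to a presentation and produces the triangular form (Proposition \ref{triang}). Section \ref{sec4} shows that all triangular presentations of a talented monoid are equivalent (Theorem \ref{unique}). Section \ref{sec5} deduces the two conjectures.

\section{Preliminaries: Monoids, Shifts and Algebras}\label{sec2}

\subsection{Graphs and talented monoids}
Let $\N=\{0,1,2,\dots\}$. A \emph{$\Z$-monoid} is a commutative monoid with an automorphism, which we write as multiplication by $t$. We write $a\le b$ if $b=a+c$ for some $c$.

All graphs $E=(E^0,E^1,s,r)$ are finite, and they need not be connected. A \emph{cycle based at $v$} is a closed path $e_1\cdots e_k$ with $k\ge1$ and $s(e_1)=v$ whose edges have distinct sources. The graph has \emph{disjoint cycles} if at most one cycle is based at each vertex. In that case \emph{every closed path runs around a single cycle}. Indeed, each edge of a closed path lies on a cycle, and the cycles through two consecutive edges share a vertex and so coincide.

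The \emph{talented monoid} $T_E$ of an essential graph $E$ \cite{HL} is the $\Z$-monoid generated by $E^0$ subject to the relations
\begin{equation}\label{graphrel}
v=\sum_{e\in s^{-1}(v)}t\,r(e),\qquad v\in E^0.
\end{equation}
We need two of its well-known properties.

\begin{lemma}\label{riesz}
The monoid $T_E$ is cancellative. If $a_i\le b_j$ in $T_E$ for all $i,j\in\{1,2\}$, then there is $c\in T_E$ with $a_i\le c\le b_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $L_k\cong\N^{E^0}$ be the free commutative monoid on the symbols $t^kv$, $v\in E^0$. The relations \eqref{graphrel} define homomorphisms $L_k\to L_{k+1}$ whose direct limit is $T_E$. Hence finitely many elements, with finitely many equalities and inequalities among them, can be lifted to a single $L_k$. There cancellation holds, and we may take for $c$ the coordinatewise maximum of $a_1$ and $a_2$.
\end{proof}

\subsection{Symbolic dynamics}
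The \emph{edge shift} $X_E$ is the space of bi-infinite paths $(y_k)_{k\in\Z}$ in $E$, with the product topology and the left shift $\sigma$. A \emph{conjugacy} between two spaces with given homeomorphisms is a homeomorphism that intertwines them. We denote the adjacency matrix of $E$ by $A_E$.

Square matrices $A,B$ over $\N$ are \emph{shift equivalent}, written $A\sim_{SE}B$, if
\[
AR=RB,\qquad SA=BS,\qquad A^l=RS,\qquad B^l=SR
\]
for some $l\ge1$ and some matrices $R,S$ over $\N$. \emph{Strong shift equivalence} $\sim_{SSE}$ is the equivalence relation generated by the case $l=1$.

\begin{theorem}[Williams \cite{W}; see {\cite[Theorem 7.2.7]{LM}}]\label{williams}
For essential graphs $E$ and $F$, the shifts $X_E$ and $X_F$ are conjugate if and only if $A_E\sim_{SSE}A_F$.
\end{theorem}

\subsection{Leavitt path algebras}
For a field $K$, let $L_K(E)$ be the Leavitt path algebra of $E$ with its usual $\Z$-grading \cite{AAS}. Its graded Grothendieck group $K_0^{\gr}(L_K(E))$ is an ordered $\Z[t,t^{-1}]$-module. The algebras enter only through the following general facts, which are quoted in \cite{ADN} as well.

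\begin{theorem}\label{known}
Let $E$ and $F$ be essential graphs and let $K$ be a field.
\begin{enumerate}
\item[(a)] As an ordered module, $K_0^{\gr}(L_K(E))$ is the group completion of $T_E$, with positive cone $T_E$ \cite[Proposition 5.7 and Corollary 5.8]{AHLS}.
\item[(b)] The ordered modules $K_0^{\gr}(L_K(E))$ and $K_0^{\gr}(L_K(F))$ are isomorphic if and only if $A_E\sim_{SE}A_F$ \cite[Theorem 4.2]{Kr}, \cite[Theorem 3.10]{AP}.
\item[(c)] A graded Morita equivalence between $L_K(E)$ and $L_K(F)$ induces an isomorphism of these ordered modules \cite[Section 2.3]{H3}.
\item[(d)] If $A_E\sim_{SSE}A_F$, then $L_K(E)$ and $L_K(F)$ are graded Morita equivalent \cite[Proposition 15]{H2}.
\end{enumerate}
\end{theorem}

\section{Triangular form for graphs with disjoint cycles}\label{sec3}

This section introduces our only move, the elimination of a generator. We check that it preserves both the monoid and the dynamics (Lemma \ref{elim}), and use it to reach a triangular form (Proposition \ref{triang}).

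\begin{deff}
A \emph{word} in a finite set $V$ of letters is a finite, possibly empty, formal sum of monomials $t^kv$ with $k\in\Z$ and $v\in V$. A \emph{system} $M$ on $V$ consists of one relation $v=\rho_v$ for each $v\in V$, where $\rho_v$ is a word. A \emph{substitution} replaces one monomial $t^kv$ of a word by $t^k\rho_v$, or does the reverse. Words modulo chains of substitutions form a $\Z$-monoid $T(M)$.

The \emph{graph of $M$} has vertex set $V$, and it has one edge $e$ from $v$ to $u$, of weight $\omega(e)=k$, for each occurrence of a monomial $t^ku$ in $\rho_v$. Let $Y$ be its edge shift. We define $X(M)$ to be the orbit space of the homeomorphism
\[
\Phi\colon Y\times\Z\to Y\times\Z,\qquad \Phi(y,n)=(\sigma y,\;n-\omega(y_0)).
\]
It carries the quotient topology and the homeomorphism induced by $(y,n)\mapsto(y,n+1)$.
\end{deff}

Thus $X(M)$ is the usual discrete suspension, in which crossing $e$ takes time $\omega(e)$. Nothing below requires the weights to be positive.

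For an essential graph $E$, the relations \eqref{graphrel} form a system $M_E$ with $T(M_E)=T_E$. Its graph is $E$ with all weights equal to $1$, and $(y,n)\mapsto\sigma^ny$ induces a conjugacy $X(M_E)\cong X_E$.

If a letter $v$ does not occur in $\rho_v$, we may \emph{eliminate} it: we delete $v$ and its relation, and replace every monomial $t^kv$ in the other relations by $t^k\rho_v$.

\begin{lemma}\label{elim}
Let $M'$ be obtained from $M$ by eliminating $v$. Then the inclusion of letters induces an isomorphism $T(M')\cong T(M)$, and $X(M')$ is conjugate to $X(M)$.
\end{lemma}

\begin{proof}
The map that sends $v$ to $\rho_v$ and fixes the other letters induces the inverse of $T(M')\to T(M)$.

The graph of $M$ has no loop at $v$. The graph of $M'$ arises from it by deleting $v$ and turning each two-edge path through $v$ into one edge, whose weight is the sum of the two weights. Let $Y'$ and $\Phi'$ be the edge shift and the homeomorphism attached to $M'$, and put $U=\{y\in Y: s(y_0)\ne v\}$. Of two consecutive points on a $\Phi$-orbit, at least one lies in the open set $U\times\Z$. Merging the pairs of consecutive edges that meet at $v$ is a homeomorphism $U\to Y'$. Since weights add, it carries the first return map of $\Phi$ on $U\times\Z$ to $\Phi'$.

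Like every orbit map, $Y\times\Z\to X(M)$ is continuous and open. Its restriction to $U\times\Z$ is therefore a continuous open surjection, and its fibres are the orbits of the first return map. So it induces a homeomorphism $X(M')\to X(M)$, which commutes with translation in the second coordinate.
\end{proof}

\begin{deff}
A \emph{presentation} of a $\Z$-monoid $T$ is a system $M$ together with a $\Z$-monoid isomorphism $T(M)\to T$. Every word then has a \emph{value} in $T$, usually denoted by the same symbol. Two presentations of $T$ are \emph{equivalent} if they are joined by finitely many renamings of letters, eliminations and inverses of eliminations, each of which keeps the values of the surviving letters.

A presentation is \emph{triangular} if its letters are listed as $p_1,\dots,p_n$ and its relations are
\begin{equation}\label{tri}
p_i=t^{x_i}p_i+w_i,\qquad 1\le i\le n,
\end{equation}
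where $x_i\ge1$ and $w_i$ is a word in $p_1,\dots,p_{i-1}$.
\end{deff}

By Lemma \ref{elim}, equivalent presentations have conjugate spaces $X(M)$.

\begin{prop}\label{triang}
If $E$ is an essential graph with disjoint cycles, then $M_E$ is equivalent to a triangular presentation of $T_E$.
\end{prop}

\begin{proof}
No closed path meets two cycles, so we can list the cycles as $C_1,\dots,C_n$ in such a way that a path from $C_i$ to $C_j$ exists only if $j\le i$. Choose a vertex $p_i$ on each $C_i$, and eliminate the other vertices one at a time.

At each stage, the monomials $t^ku$ of $\rho_v$ correspond to the paths in $E$ of length $k\ge1$ from $v$ to $u$ all of whose intermediate vertices have been eliminated. Every closed path meets some $p_i$. Hence a vertex $v\notin\{p_1,\dots,p_n\}$ never occurs in $\rho_v$, and it can indeed be eliminated. At the end, $\rho_{p_i}$ involves only $p_1,\dots,p_i$, and its only monomial in $p_i$ is $t^{|C_i|}p_i$.
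\end{proof}

\begin{example}
A meteor graph of length three in the sense of \cite{ADN} is an essential graph with exactly three cycles, which are disjoint and form a chain. Its triangular form is
\[
p_1=t^{x_1}p_1,\qquad p_2=t^{x_2}p_2+fp_1,\qquad p_3=t^{x_3}p_3+gp_2+hp_1,
\]
where the $x_i$ are the cycle lengths and $f,g,h\in\N[t]$ count connecting paths by length.
\end{example}

For a triangular presentation, let $H_m\subseteq T$ be the set of values of words in $p_1,\dots,p_m$. It is a submonoid with $tH_m=H_m$, and $H_0=\{0\}$.

\begin{lemma}\label{words}
In a triangular presentation the following hold.
\begin{enumerate}
\item A word with value in $H_m$ involves only $p_1,\dots,p_m$. In particular, $t^kp_j\in H_m$ if and only if $j\le m$.
\item For $m<n$, a word with value in $p_{m+1}+H_m$ has the form $t^kp_{m+1}+h$, where $x_{m+1}$ divides $k$ and $h$ is a word in $p_1,\dots,p_m$. In particular, whenever $p_{m+1}$ is written as a sum in $T$, exactly one summand lies outside $H_m$.
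\end{enumerate}
\end{lemma}

\begin{proof}
In either direction, a substitution by the $j$th relation applies only to a word that involves $p_j$. It changes the exponent of one monomial in $p_j$ by $\pm x_j$, and otherwise affects only the letters $p_1,\dots,p_{j-1}$. So both of the stated forms are preserved by substitutions. For the last assertion, represent each summand by a word and apply (1).
\end{proof}

\section{Dynamics of triangular presentations}\label{sec4}

Throughout this section, $T$ is the talented monoid of an essential graph, so that Lemma \ref{riesz} applies. Our aim is to show that its triangular presentations are all equivalent (Theorem \ref{unique}). In the three lemmas below we fix one of them, written as in \eqref{tri}. We first change a relation, and then a generator.

\begin{lemma}\label{rewrite}
Replacing $w_i$ by any word with the same value gives an equivalent triangular presentation.
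\end{lemma}

\begin{proof}
By Lemma \ref{words}(1), all words with this value involve only $p_1,\dots,p_{i-1}$. So it suffices to treat a single substitution, from $w_i=u+t^kp_j$ to $u+t^k\rho$, where $j<i$ and $\rho=t^{x_j}p_j+w_j$. Add a letter $q$, and replace the $j$th and $i$th relations by
\[
p_j=q,\qquad q=\rho,\qquad p_i=t^{x_i}p_i+u+t^kq.
\]
Eliminating $p_j$ gives the old presentation, with $p_j$ renamed $q$. Eliminating $q$ gives the new one.
\end{proof}

We say that $p_i$ \emph{can be exchanged for} $q\in T$ if there is an equivalent triangular presentation, with the same exponents $x_1,\dots,x_n$, in which the $i$th letter has value $q$ and the first $i-1$ letters keep their values and their relations.

\begin{lemma}\label{short}
If $q\in T$ and $t^{x_i}p_i\le t^kq\le p_i$ for some $k\in\Z$, then $p_i$ can be exchanged for $q$.
\end{lemma}

\begin{proof}
Put $p=p_i$ and $x=x_i$. Choose words $a$ and $b$ such that
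\begin{equation}\label{two}
p=t^kq+a,\qquad q=t^{-k}(t^xp+b)
\end{equation}
hold in $T$. Then $t^xp+a+b=p=t^xp+w_i$, so $a+b=w_i$ in $T$ by cancellation. By Lemma \ref{words}(1), $a$ and $b$ are words in $p_1,\dots,p_{i-1}$. By Lemma \ref{rewrite}, we may assume that $w_i=a+b$ as words.

Now treat $q$ as a new letter, and replace the $i$th relation by the two relations \eqref{two}. Eliminating $q$ returns the given presentation. Eliminating $p$ instead produces the relation
\[
q=t^xq+t^{-k}(t^xa+b),
\]
leaves the earlier relations alone, and replaces $p$ by $t^kq+a$ in the later ones. This is the required triangular presentation.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{long}
Let $q\in T$ satisfy $t^{x_i}q\le q$ and $t^{Nx_i}p_i\le q\le p_i$ for some $N\ge1$. Then $p_i$ can be exchanged for $q$.
\end{lemma}

\begin{proof}
Put $p=p_i$ and $x=x_i$. We use induction on $N$, the case $N=1$ being Lemma \ref{short}. Let $N>1$. The relation for $p$ and the hypotheses give the four inequalities
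\[
t^xp\le p,\qquad q\le p,\qquad t^xp\le t^{-(N-1)x}q,\qquad q\le t^{-(N-1)x}q.
\]
By Lemma \ref{riesz}, some $c\in T$ lies above both $t^xp$ and $q$, and below both $p$ and $t^{-(N-1)x}q$. In other words,
\[
t^xp\le c\le p\qquad\text{and}\qquad t^{(N-1)x}c\le q\le c.
\]
Exchange $p$ for $c$ by Lemma \ref{short}, and then $c$ for $q$ by the induction hypothesis.
\end{proof}

\begin{theorem}\label{unique}
Any two triangular presentations of $T$ are equivalent.
\end{theorem}

\begin{proof}
Let $M$ be given by \eqref{tri}, and let $M'$ have relations $p'_j=t^{x'_j}p'_j+w'_j$ for $1\le j\le n'$. Say that they \emph{agree up to $m$} if their first $m$ letters have the same values and, after renaming, the same relations. This is vacuous for $m=0$. If they agree up to $n$, then $n'=n$ by Lemma \ref{words}(1) for $M'$, since $H_n=T$, and we are done.

Suppose then that they agree up to some $m<n$. We will replace them by equivalent presentations, with the same numbers of letters, that agree up to $m+1$. The submonoid $H=H_m$ is the same for both. Write the $(m+1)$st relation of $M$ as $p=t^xp+w$.

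\emph{Step 1: finding the matching letter.} Express $p$ as a word in the letters of $M'$. By Lemma \ref{words}(2) for $M$, exactly one monomial lies outside $H$. Thus
\[
p=t^lp'_j+h=t^{l+x'_j}p'_j+t^lw'_j+h
\]
with $j>m$ and $h\in H$. The first summand on the right lies outside $H$, so the same lemma gives $w'_j\in H$. By Lemma \ref{words}(1), the word $w'_j$ involves only $p'_1,\dots,p'_m$. Hence $M'$ stays triangular when $p'_j$ is moved to position $m+1$. We move it there and exchange it for $q=t^lp'_j$, using Lemma \ref{short} with $k=-l$. The $(m+1)$st relation of $M'$ now has the form $q=t^yq+w'$ with $w'\in H$, and
\[
p=q+h.
\]

\emph{Step 2: comparing $p$ and $q$.} Express $q$ as a word in the letters of $M$. Since $q+h=p$, Lemma \ref{words}(2) gives
\[
q=t^{Nx}p+h'\qquad\text{with } N\in\Z \text{ and } h'\in H.
\]
Expanding $p=q+h$ by the relation for $p$ and by the relation for $q$, we obtain
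\[
q+h=t^xq+(t^xh+w),\qquad p=t^{y+Nx}p+(t^yh'+w'+h).
\]
Both terms in parentheses lie in $H$. Lemma \ref{words}(2), applied to $M'$ and to $M$ respectively, gives $y\mid x$ and $x\mid y$. Hence $x=y$.

\emph{Step 3: exchanging $p$ for $q$.} We now have $t^xq\le q$ and $t^{Nx}p\le q\le p$. Since $t^xp\le p$, these inequalities persist when $N$ is increased, so we may take $N\ge1$. By Lemma \ref{long}, we can exchange $p$ for $q$ in $M$. The $(m+1)$st relations of $M$ and $M'$ then read $q=t^xq+w''$ and $q=t^xq+w'$. By cancellation, $w''$ and $w'$ have the same value, and Lemma \ref{rewrite} lets us replace $w''$ by $w'$. The two presentations now agree up to $m+1$.
\end{proof}

\begin{corollary}\label{conj}
Let $E$ and $F$ be essential graphs with disjoint cycles. If $T_E\cong T_F$ as $\Z$-monoids, then $X_E$ and $X_F$ are conjugate.
\end{corollary}

\begin{proof}
The isomorphism makes both $M_E$ and $M_F$ presentations of $T_E$. They are equivalent by Proposition \ref{triang} and Theorem \ref{unique}. Lemma \ref{elim} now gives $X_E\cong X(M_E)\cong X(M_F)\cong X_F$.
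\end{proof}

\section{Application: the conjectures of Williams and Hazrat}\label{sec5}

To obtain the main result (Theorem \ref{main}), it remains to remove the hypothesis on $F$ from Corollary \ref{conj}. The fact needed is part of \cite[Theorem 3.2]{DHN}, and we include a direct proof.

\begin{lemma}\label{closed}
Let $E$ and $F$ be essential graphs with $A_E\sim_{SE}A_F$. If $E$ has disjoint cycles, then so does $F$.
\end{lemma}

\begin{proof}
Let $R$, $S$ and $l$ give the shift equivalence. For $k\ge l$,
\[
\operatorname{tr}A_F^k=\operatorname{tr}(RA_F^{k-l}S)=\operatorname{tr}(A_E^{k-l}RS)=\operatorname{tr}A_E^k\le|E^0|,
\]
because $E$ has at most one closed path of length $k$ at each vertex. Suppose that $F$ has distinct cycles $c$ and $d$ based at one vertex. Concatenating $k$ blocks, each equal to $cd$ or $dc$, gives $2^k$ distinct closed paths of length $k(|c|+|d|)$. For large $k$ this contradicts the bound.
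\end{proof}

\begin{theorem}\label{main}
Let $K$ be a field, and let $E$ and $F$ be essential graphs such that $E$ has disjoint cycles. The following are equivalent:
\begin{enumerate}
\item $L_K(E)$ and $L_K(F)$ are graded Morita equivalent;
\item $K_0^{\gr}(L_K(E))\cong K_0^{\gr}(L_K(F))$ as ordered $\Z[t,t^{-1}]$-modules;
\item $T_E\cong T_F$ as $\Z$-monoids;
\item $A_E\sim_{SE}A_F$;
\item $A_E\sim_{SSE}A_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{known}, the implications $(5)\Rightarrow(1)\Rightarrow(2)$ and the equivalence of $(2)$, $(3)$ and $(4)$ hold for all essential graphs. Assume $(4)$, and hence $(3)$. By Lemma \ref{closed}, $F$ has disjoint cycles. By Corollary \ref{conj}, $X_E$ and $X_F$ are conjugate, and Theorem \ref{williams} gives $(5)$.
\end{proof}

Taking $E$ to have exactly three cycles, of pairwise coprime lengths, we recover Theorem 5.5 and Corollary 5.6 of \cite{ADN}.

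\end{document}
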